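\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\Dt}{\mathsf D}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Global stability of the flow past an obstacle]{Global stability beyond the energy threshold\\ for the flow past an obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Navier--Stokes flow past a fixed smooth body of arbitrary shape in $\R^3$, at Reynolds number $\lambda$. The energy method gives uniqueness of the steady flow, and its stability under perturbations of any size, up to a threshold $\lambda_E$. We prove that for every body this threshold is finite and is not sharp. On an interval to the right of $\lambda_E$ the energy of some perturbations initially grows, yet the steady flow is unique and attracts all perturbations of finite energy, however large. The main step is a rigidity theorem: because the drag is not zero, no nontrivial motion can remain in the space of neutral modes of the energy method.

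{\bf Primary AMS code.} 76D05, 76E30, 35B35, 35B60
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A steady flow of a viscous liquid is called globally stable if all its perturbations die out, whatever their size. The classical way of establishing this property is the energy method of Reynolds and Orr, put in variational form by Serrin \cite{Se}; see also \cite{Jo}. It applies as long as viscous dissipation exceeds energy production for every admissible perturbation, and this defines a critical Reynolds number $\lambda_E$. Above $\lambda_E$ some perturbations gain energy at first. Whether they must all decay nonetheless is an old question of hydrodynamic stability. It is hard because the quadratic functionals that improve on the energy for the linearized problem are, as a rule, not conserved by the nonlinearity. They therefore control only small perturbations.

Goulart and Chernyshenko \cite{GC} proposed to use polynomial Lyapunov functionals instead, and showed that these improve on the energy method for a class of finite-dimensional models. With computer assistance, this approach has verified global stability above $\lambda_E$ for particular parallel flows in a periodic cell: a rotating Couette flow \cite{HC} and the two-dimensional plane Couette flow \cite{FGC}.

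For the flow past a body, the results on perturbations of arbitrary size that we know of assume the energy criterion or a smallness condition implying it; see, e.g., \cite{Ma1}. The same holds for uniqueness of the steady flow \cite[Section X.7]{Ga}, \cite{BGG}. The computational approach does not carry over, since the steady flow is not explicit, the domain is unbounded and there is no spectral gap.

The purpose of this paper is to answer the question for the three-dimensional flow past a body of \emph{arbitrary} shape. We first show that the energy criterion does fail at large Reynolds numbers, so that $\lambda_E<\infty$; see Theorem \ref{finite}. We then prove that uniqueness and global stability always hold strictly beyond $\lambda_E$, with estimates that are uniform in the size of the perturbation; see Theorem \ref{main} and Corollary \ref{gap}.

At the threshold, the energy balance controls a perturbation up to its component in a finite-dimensional space $N$ of neutral modes. We show that the equations of motion transfer the dissipation to this undamped component. For large amplitudes this follows from Hopf's extension of the boundary data. For bounded amplitudes we use a compactness--uniqueness argument, of the kind familiar for locally damped wave equations \cite{Zu}. It reduces the matter to proving that no nontrivial motion stays in $N$; see Theorem \ref{rigid}.

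That rigidity theorem is the heart of the paper. A Carleman estimate shows that such a motion cannot decay in space faster than every power. If it decays like a power, its far field is the gradient of a harmonic multipole. The Hessian of this multipole must commute with the strain of the steady flow far upstream, and this is impossible when the drag is not zero.

The paper is organized as follows. Section \ref{form} states the problem. Section \ref{frame} fixes the notation and collects the properties of steady flows that we need. Section \ref{results} contains the results: finiteness of the threshold in Section \ref{sfinite}, the rigidity theorem in Section \ref{srigid}, and uniqueness and global stability in Section \ref{smain}.

\section{Formulation of the Problem}\label{form}

Let $\Omega\subset\R^3$ be a connected exterior domain with nonempty boundary of class $C^\infty$. We choose units in which the viscosity is $1$ and the body $\R^3\setminus\Omega$ lies in the open unit ball. The speed $\lambda>0$ at infinity is then the Reynolds number. A \emph{steady flow} is a solution $w=\lambda e_1+U$ of
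\begin{equation}\label{steady}
\begin{gathered}
-\Delta w+w\cdot\nabla w+\nabla p=0,\qquad \Div w=0\quad\text{in }\Omega,\\
w=0\ \text{ on }\partial\Omega,\qquad U\in L^6(\Omega),\qquad \nabla U\in L^2(\Omega).
\end{gathered}
\end{equation}
A perturbation $v$ of $w$ satisfies
\begin{equation}\label{pert}
\partial_tv-\Delta v+w\cdot\nabla v+v\cdot\nabla w+v\cdot\nabla v+\nabla q=0,\qquad \Div v=0,\qquad v|_{\partial\Omega}=0 .
\end{equation}

Let $\cD$ be the space of solenoidal fields in $C_0^\infty(\Omega)$. Let $V$ and $L^2_\sigma$ be its completions in the norms $\|\nabla\cdot\|_2$ and $\|\cdot\|_2$. With $\D(w)$ the symmetric part of $\nabla w$, we set
\[
Q_w(v):=\|\nabla v\|_2^2+(\D(w)v,v),\qquad
\mu(w):=\sup_{v\in V\setminus\{0\}}\frac{-(\D(w)v,v)}{\|\nabla v\|_2^2}.
\]
Regular solutions of \eqref{pert} obey $\frac12\frac{d}{dt}\|v\|_2^2=-Q_w(v)$. The energy criterion is $\mu(w)<1$. If $\mu(w)>1$, there are data in $\cD$ whose energy initially increases.

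For $v\in V$ and $\chi\in\cD$ put
\[
L_w(v,\chi):=-(\nabla v,\nabla\chi)+(w\cdot\nabla\chi,v)+(v\cdot\nabla\chi,w),\qquad
B(v,\chi):=(v\cdot\nabla\chi,v).
\]
A \emph{weak solution} of \eqref{pert} on an interval $I$ is a field $v\in L^2_{\rm loc}(\bar I;V)$ such that, in the sense of distributions,
\begin{equation}\label{weak}
\frac d{dt}(v,\chi)=L_w(v,\chi)+B(v,\chi)\qquad\text{for all }\chi\in\cD .
\end{equation}
It is a \emph{Leray--Hopf solution} if $I=(0,\infty)$, the map $v:[0,\infty)\to L^2_\sigma$ is weakly continuous, and
\begin{equation}\label{energy}
\tfrac12\|v(t)\|_2^2+\int_s^tQ_w(v)\le\tfrac12\|v(s)\|_2^2\qquad\text{for all }t\ge s
\end{equation}
holds for $s=0$ and for almost every $s>0$. We call $w$ \emph{globally stable} if every Leray--Hopf solution satisfies $\|v(t)\|_2\le C\|v(0)\|_2$, with $C$ independent of $v$, and $\|v(t)\|_2\to0$ as $t\to\infty$.

We wish to compare the two sets
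\begin{align*}
\cE&:=\{\lambda>0:\ \text{some steady flow has }\mu(w)\le1\},\\
\cG&:=\{\lambda>0:\ \text{the steady flow is unique and globally stable}\},
\end{align*}
and the corresponding thresholds
\[
\lambda_E:=\sup\{\Lambda:(0,\Lambda)\subset\cE\},\qquad \lambda_G:=\sup\{\Lambda:(0,\Lambda)\subset\cG\}.
\]
For small $\lambda$ there is a steady flow with $\sup|x||U(x)|$ small \cite{Fi}. Hardy's inequality then gives $\lambda_E>0$.

\section{Functional framework}\label{frame}

\subsection{Notation and Standard Tools}
We write $r=|x|$, $x=(x_1,x')$ and $\sigma(x)=1+r-x_1$. For $R\ge1$ we set
\[
\Omega^R:=\{r>R\},\qquad A_R:=\{R<r<2R\},\qquad \cC_R:=\{x_1+|x'|<-R\}.
\]
Thus $\cC_R\subset\Omega^R$ is a cone lying upstream of the body. The norm of $L^q(A)$ is $\|\cdot\|_{q,A}$, and $(\cdot,\cdot)$ is the $L^2$ pairing. We use three standard facts.

\begin{itemize}
\item[(a)] A solenoidal field with zero trace, $v\in L^6$ and $\nabla v\in L^2$ belongs to $V$. If instead $v\in L^3$ and $\nabla v\in L^{3/2}$, it is a limit of elements of $\cD$ in the norm $\|\nabla\cdot\|_{3/2}$ \cite[Section III.5]{Ga}. Each $v\in V$ has zero flux through the spheres $r=R\ge 1$, and $\|v\|_{6,\Omega^R}\le C\|\nabla v\|_{2,\Omega^R}$ with $C$ independent of $R$.
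\item[(b)] (Hopf's extension \cite[Section X.4]{Ga}.) For every $\epsilon>0$ there is a solenoidal $a_\epsilon\in C_0^\infty(\R^3)$, equal to $e_1$ on $\partial\Omega$, such that $|(v\cdot\nabla a_\epsilon,v)|\le\epsilon\|\nabla v\|_2^2$ for all $v\in V$.
\item[(c)] If $b$ is bounded and solenoidal, $v\in V\cap L^3$ and $b\cdot\nabla v\in L^{6/5}$, then $(b\cdot\nabla v,v)=0$. Indeed, a cut-off at radius $R$ produces an error $O(\|v\|^2_{3,A_R})$.
\end{itemize}

\subsection{Basic Properties of Steady Flows}
The first lemma summarizes classical results of Leray, Finn and Babenko.

\begin{lem}\label{known}
For every $\lambda>0$ there is at least one steady flow. Every steady flow is smooth up to the boundary and real-analytic in $\Omega$, and has the following properties.
\begin{itemize}
\item[(i)] $U\in L^q$ for $2<q\le\infty$, $\nabla U\in L^q$ for $\frac43<q\le\infty$, and $\partial_1U\in L^{6/5}$.
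\item[(ii)] $|U|\le C(r\sigma)^{-1}$ and $|\nabla U|\le C(r\sigma)^{-3/2}$ in $\Omega^1$.
\item[(iii)] As $R\to\infty$, $R^2U(Rx)\to\nabla H(x)$ locally uniformly in $\cC_1$, where
\begin{equation}\label{H}
H(x)=\frac{\alpha}{r}+\frac{\beta_2x_2+\beta_3x_3}{r(r-x_1)},\qquad \alpha,\beta_2,\beta_3\in\R,\quad\alpha\ne0 .
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
For existence, regularity and (i), see \cite[Chapter X]{Ga}, in particular Theorem X.6.4. For analyticity see \cite{Mo}, and for (ii) see \cite{Fi,Ba,BV}.

Let $E$ be the Oseen tensor and $F$ the force exerted on the body. In $\cC_1$ one has $U=-EF+o(r^{-2})$ \cite{BV}. This also follows by inserting (ii) into the integral representation of $U$, which gives a remainder $O(r^{-3}\log r)$. Up to exponentially small terms, $E$ equals in $\cC_1$ a nonzero multiple of $\nabla^2\log(r-x_1)$. Hence (iii) holds with $H$ a nonzero multiple of $F\cdot\nabla\log(r-x_1)$. This has the form \eqref{H}, with $\alpha$ proportional to the drag $F_1$. Finally, the energy equality \cite[Section X.7]{Ga} gives $\lambda F_1=\|\nabla U\|_2^2>0$.
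\end{proof}

By (i), $w\cdot\nabla U\in L^{6/5}$, so \eqref{steady} may be tested with any element of $V$. Let $a\in C_0^\infty(\R^3)$ be solenoidal and equal to $e_1$ on $\partial\Omega$. Testing with $U+\lambda a$ and using (c), we get
\begin{equation}\label{drag}
\|\nabla U\|_2^2=-\lambda(\nabla U,\nabla a)+\lambda^2(\partial_1a,U)+\lambda(U\cdot\nabla a,U).
\end{equation}
In the same way, any two steady flows $w,w'$ with the same $\lambda$ satisfy
\begin{equation}\label{diff}
Q_w(w'-w)=0 .
\end{equation}

\begin{lem}\label{vort}
The vorticity $\Xi:=\curl w$ of a steady flow satisfies, for $R\ge4$,
\[
\|\nabla\Xi\|_{3,A_R}\le CR^{-7/6},\qquad \|\nabla\Xi\|_{3,A_R\cap\cC_1}\le CR^{-7/3}.
\]
\end{lem}

\begin{proof}
We have $-\Delta\Xi+w\cdot\nabla\Xi=\Xi\cdot\nabla U$. Let $S$ be either of the two sets, and let $S'$ be its neighborhood of width $R/2$. Testing with $\Xi$ times a cut-off, and using interior estimates on unit balls, we find
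\[
\|\nabla\Xi\|_{2,S}\le CR^{-1/2}\|\Xi\|_{2,S'},\qquad \|\nabla\Xi\|_{\infty,S}\le C\|\Xi\|_{\infty,S'} .
\]
Recall that $\int_{A_R}\sigma^{-m}\le CR^2$ for $m>1$. By Lemma \ref{known}(ii), the two right-hand sides are $O(R^{-1})$ and $O(R^{-3/2})$ for the first set. For the second set they are $O(R^{-2})$ and $O(R^{-3})$. Interpolation concludes the proof.
\end{proof}

\section{Main results on the energy threshold}\label{results}

\subsection{Finiteness of the Threshold}\label{sfinite}
We begin by showing that the energy method cannot cover all Reynolds numbers.

\begin{theo}\label{finite}
The set $\cE$ is bounded and relatively closed in $(0,\infty)$. In particular, $\lambda_E<\infty$ and $(0,\lambda_E]\subset\cE$.
\end{theo}

\begin{proof}
Taking $a=a_\epsilon$ in \eqref{drag} shows that $\|\nabla U\|_2$ is bounded when $\lambda$ is. If $\lambda_k\in\cE$ and $\lambda_k\to\lambda>0$, a subsequence of the corresponding flows therefore converges weakly to a steady flow $w$. The inequality $Q_w\ge0$ passes to the limit on $\cD$, and so holds on $V$. Thus $\cE$ is closed.

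Assume now that $\mu(w)\le1$ and $\lambda\ge1$. In the rest of the proof, constants are independent of $\lambda$ and $w$.

Take a nonzero radial $\vartheta\in C_0^\infty(B_1)$ that is constant near the origin. Set $h(r)=\int_r^\infty\vartheta'(s)^2s^{-1}ds$, and normalize $\vartheta$ so that $\int_{\R^3}h=1$. If $g$ is the compactly supported radial function with $g'=-rh$, then
\[
\nabla\vartheta\otimes\nabla\vartheta=\nabla^2g+h\,\mathbb I .
\]
Let $e$ be a unit vector and $v=e\times\nabla\vartheta$. It follows that $v\otimes v$ is the sum of $h(\mathbb I-e\otimes e)$ and of a symmetric divergence-free tensor with compact support. We insert translates and dilates of $v$ in $Q_w\ge0$ and obtain $e\cdot(h_\rho*\D(w))e\le C\rho^{-2}$, where $h_\rho=\rho^{-3}h(\cdot/\rho)$. Since $\D(w)$ is trace-free,
\begin{equation}\label{strain}
|h_\rho*\D(U)(x)|\le C\rho^{-2}\qquad\text{whenever }B_\rho(x)\subset\Omega .
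\end{equation}

Let $k_\rho=h_\rho*h_\rho$. Second derivatives of $U$ are linear combinations of first derivatives of $\D(U)$. Moreover, $h_\rho-h_{2\rho}=\rho^2\Delta m_\rho$ for a fixed radial $m\in C_0^\infty(B_2)$, so that
\[
(k_\rho-k_{2\rho})*U=2\rho^2\Div\big[m_\rho*(h_\rho+h_{2\rho})*\D(U)\big].
\]
Hence, for $|x|\ge2$ and $\rho\le|x|/16$, \eqref{strain} gives
\begin{equation}\label{LP}
|\nabla^2k_\rho*U(x)|\le C\rho^{-3},\qquad |\nabla^j(k_\rho-k_{2\rho})*U(x)|\le C\rho^{-1-j}\quad(j=0,1).
\end{equation}
Suppose first that $|x|/32<\rho\le|x|/16$. Along the points $2^ix$ and the scales $2^i\rho$, the mollified field and its gradient tend to zero. Summing their increments by \eqref{LP}, we get $|\nabla k_\rho*U|\le C\rho^{-2}$ on the segment $[x,2x]$, and then $|k_\rho*U(x)|\le C\rho^{-1}$. Smaller scales are reached by \eqref{LP} with $j=0$. Therefore
\begin{equation}\label{besov}
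|k_\rho*U|\le C\rho^{-1}\quad\text{in }\Omega^2,\qquad 0<\rho\le\tfrac18 .
\end{equation}

We apply \eqref{drag} with a fixed $a$ whose gradient is supported in $A_3$, and put $J=\|\nabla U\|_2$. By \eqref{besov}, $\|U\|_{2,A_3}\le C(\rho^{-1}+\rho J)$. Optimizing in $\rho$ gives $\|U\|^2_{2,A_3}\le C(1+J)$. For $\xi=\partial_1a$ and $\rho\le\frac1{16}$ we also have
\[
\big((k_\rho*k_\rho-k_{2\rho}*k_{2\rho})*\xi,U\big)=\big((k_\rho-k_{2\rho})*\xi,(k_\rho+k_{2\rho})*U\big)=O(\rho^2\cdot\rho^{-1}).
\]
Summation over dyadic $\rho$ gives $|(\partial_1a,U)|\le C$. Thus $J^2\le C\lambda(J+\lambda)$, that is, $J\le C\lambda$.

If $\cE$ were unbounded, the fields $U/\lambda$ would converge weakly, along a sequence $\lambda\to\infty$, to some $U_*\in L^6$ with $\nabla U_*\in L^2$ and trace $-e_1$. By \eqref{strain}, $\D(U_*)=0$. So $U_*$ is a rigid motion in $L^6(\Omega)$, hence zero, which contradicts its trace.
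\end{proof}

\subsection{Absence of Neutral Motions}\label{srigid}

\subsubsection{A rigidity theorem}
Throughout Section \ref{srigid}, $w$ is a steady flow with $\mu(w)\le1$. Since $\D(w)\in L^{3/2}$, the form $(\D(w)v,v)$ is compact on $V$. The space of \emph{neutral modes}
\[
N:=\{\varphi\in V:\ Q_w(\varphi)=0\}
\]
is therefore finite-dimensional. As $Q_w\ge0$, its elements solve
\begin{equation}\label{EL}
-\Delta\varphi+\D(w)\varphi+\nabla\pi=0,\qquad\Div\varphi=0,\qquad\varphi|_{\partial\Omega}=0 .
\end{equation}

Let $\varphi_1,\dots,\varphi_n$ be a basis of $N$. An element of $V$ that annihilates $\cD$ is curl-free, and hence zero. We can thus choose $\chi_i\in\cD$ with $(\varphi_j,\chi_i)=\delta_{ij}$, and define
\[
\Pi v:=\sum_i(v,\chi_i)\varphi_i .
\]
The kernel of $\Pi$ is a closed complement of $N$ in $V$. By compactness, there is $c>0$ such that
\begin{equation}\label{coer}
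Q_w(v)\ge c\,\|\nabla(v-\Pi v)\|_2^2\qquad\text{for all }v\in V .
\end{equation}

Let $\kappa\in\{0,1\}$. A \emph{neutral motion} on an open interval $I$ is a function $v\in L^2_{\rm loc}(I;N)$ such that
\begin{equation}\label{neutral}
\frac d{dt}(v,\chi)=L_w(v,\chi)+\kappa B(v,\chi)\qquad\text{for all }\chi\in\cD .
\end{equation}
In other words, it is a solution of \eqref{pert}, or of its linearization, on which dissipation and production balance at every instant.

\begin{theo}\label{rigid}
Every neutral motion vanishes identically.
\end{theo}

\begin{rem}
We use that $w$ solves the \emph{unforced} problem with the body at rest, through the fact that $\alpha\ne0$ in \eqref{H}. Some such input is needed. In the B\'enard problem, for instance, the neutral modes of the energy method are also steady solutions of the linearized equations, and the energy threshold is sharp \cite{Jo}.
\end{rem}

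\subsubsection{Some auxiliary lemmas}
From now on $\delta:=1/12$.

\begin{lem}\label{modes}
Every $\varphi\in N$ is smooth up to the boundary, is real-analytic in $\Omega$, tends to zero at infinity, and satisfies $|\nabla\varphi|\le Cr^{-1-\delta}$ in $\Omega^1$. Moreover, for $R\ge1$,
\begin{equation}\label{cacc}
\|\nabla\varphi\|^2_{2,\Omega^{2R}}\le \frac CR\|\varphi\|_{2,A_R}\|\nabla\varphi\|_{2,\Omega^R}+C\|\nabla U\|_{3/2,\Omega^R}\|\nabla\varphi\|^2_{2,\Omega^R}.
\end{equation}
\end{lem}

\begin{proof}
Smoothness and analyticity follow from \eqref{EL} and elliptic regularity \cite{Ga,Mo}. For $|x|=R$ large and $S=B_{R/2}(x)$, the interior estimate for the Stokes system gives
\[
|\nabla\varphi(x)|\le CR^{-3/2}\|\nabla\varphi\|_{2,S}+CR^{1/4}\|\nabla U\|_{12,S}\|\varphi\|_{6,S}.
\]
By Lemma \ref{known}(ii), $\|\nabla U\|_{12,S}\le CR^{-4/3}$, and the gradient bound follows. Since $\varphi\in L^6$, it also tends to zero.

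To prove \eqref{cacc}, let $\zeta_R=\zeta(r/R)$, where $\zeta$ is smooth and nondecreasing, $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. Since $\varphi$ has zero flux, there is $z\in W_0^{1,2}(A_R)$ with $\Div z=\varphi\cdot\nabla\zeta_R$ and $\|\nabla z\|_2\le CR^{-1}\|\varphi\|_{2,A_R}$. It suffices to test \eqref{EL} with $\zeta_R\varphi-z\in V$.
\end{proof}

Define the polynomial vector field $X_\kappa$ on $N$, and the closed set $Z_\kappa\subset N$, by
\begin{gather*}
X_\kappa(\varphi):=\sum_i\big[L_w(\varphi,\chi_i)+\kappa B(\varphi,\chi_i)\big]\varphi_i,\\
Z_\kappa:=\{\varphi\in N:\ (X_\kappa(\varphi),\chi)=L_w(\varphi,\chi)+\kappa B(\varphi,\chi)\ \text{ for all }\chi\in\cD\}.
\end{gather*}
Neutral motions are exactly the solutions of $\dot v=X_\kappa(v)$ that lie in $Z_\kappa$. We can use \eqref{EL} to eliminate the Laplacian from \eqref{neutral}. Since $v\cdot\nabla w-\D(w)v=\frac12\Xi\times v$, every $v\in Z_\kappa$ satisfies the \emph{first order} relation
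\begin{equation}\label{first}
X_\kappa(v)+G(v)+\nabla q=0,\qquad G(v):=(w+\kappa v)\cdot\nabla v+\tfrac12\Xi\times v .
\end{equation}

\begin{lem}\label{measure}
Suppose that there is a nontrivial neutral motion. Then, for some $\kappa\in\{0,1\}$, the flow of $X_\kappa$ has an invariant probability measure $\nu$ with compact support in $Z_\kappa\setminus\{0\}$.
\end{lem}

The proof uses the following estimate, which will also handle large perturbations in Section \ref{smain}.

\begin{lem}\label{large}
There is a constant $C$ with the following property. Let $w'=\lambda'e_1+U'$ be a steady flow with $|\lambda'-\lambda|+\|U'-U\|_3\le1$. Then every weak solution $v$ on $(0,3)$ of the perturbation problem for $w'$ satisfies
\[
\int_1^2\|\nabla v\|_2^2\le C+C\int_0^3\|\nabla(v-\Pi v)\|_2^2 .
\]
\end{lem}

\begin{proof}
On $N$ we have $(\varphi\cdot\nabla U,\varphi)=-\|\nabla\varphi\|_2^2$. Take $\epsilon=1/(2\lambda)$ in (b). By (a), we can approximate $-4(U+\lambda a_\epsilon)$ in the norm $\|\nabla\cdot\|_{3/2}$ by a field $\chi_*\in\cD$ such that $B(\varphi,\chi_*)\ge\|\nabla\varphi\|_2^2$ on $N$. Consequently
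\[
B(v,\chi_*)\ge\tfrac14\|\nabla v\|_2^2-C\|\nabla(v-\Pi v)\|_2^2\qquad\text{for all }v\in V .
\]
Both $(v,\chi_*)$ and $L_{w'}(v,\chi_*)$ are bounded by $C\|\nabla v\|_2$. Let $\eta\in C_0^\infty(0,3)$ satisfy $0\le\eta\le1$ and $\eta=1$ on $[1,2]$. Testing \eqref{weak} with $\eta^2\chi_*$ gives
\[
\int\eta^2B(v,\chi_*)\le C\int\eta\|\nabla v\|_2 ,
\]
and Young's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{measure}]
Extend the neutral motion $v$ to a maximal solution of $\dot v=X_\kappa(v)$. It never vanishes, and it stays in $Z_\kappa$ by analyticity in $t$.

By Lemmas \ref{known} and \ref{modes}, $G(v)\in L^2\cap L^6$. The Helmholtz projections of $L^2$ and $L^6$ agree on the intersection, so \eqref{first} gives $\dot v\in L^2_\sigma$. Fix $t_0$, and set $v_0=v(t_0)$ and $y=v-v_0\in N\cap L^2_\sigma$. Then
\[
\tfrac12\tfrac d{dt}\|y\|_2^2=-(G(v),y)=-(G(v_0)+\kappa\,y\cdot\nabla v_0,\,y).
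\]
As $\nabla v_0$ is bounded, $v$ exists for all $t\in\R$. If $\kappa=0$, it grows at most linearly as $t\to\pm\infty$.

Let $\kappa=0$. The span of the orbit is an $X_0$-invariant subspace of $Z_0$, and the linear growth bound applies to every orbit in it. The eigenvalues of $X_0$ on this subspace are thus purely imaginary. So it contains a nonzero periodic or constant orbit, which carries the required measure.

Let $\kappa=1$. By Lemma \ref{large}, $\int_t^{t+1}\|\nabla v\|_2^2$ is bounded uniformly in $t$. As $X_1$ has degree at most two, $v$ is bounded. If $v$ stays away from $0$, we apply the Krylov--Bogolyubov theorem to the closure of its orbit. Otherwise $v(t_k)\to0$ for some sequence $t_k$. A subsequence of $v(t_k+\cdot)/\|\nabla v(t_k)\|_2$ then converges to a nontrivial neutral motion with $\kappa=0$, and we are in the previous case.
\end{proof}

The next lemma is a Carleman estimate for the div--curl system. Both the use of the Dirac operator and the convexified logarithmic weight are standard; compare \cite{Je,KT}. Put
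\[
\phi(r):=\log r+r^{-\delta},\qquad W:=e^{\tau\phi},\qquad\tau\ge1,
\]
and note that $\frac12\le r\phi'(r)\le1$ for $r\ge1$.

\begin{lem}\label{carl}
For all vector fields $z\in C_0^\infty(\Omega^1)$, and with $C$ independent of $\tau$,
\begin{multline*}
\tau\|r^{-1-\delta/2}Wz\|_2+\|r^{-\delta/2}W\nabla z\|_2+\|r^{-\delta/2}Wz\|_6\\
\le C\sqrt\tau\,\big(\|W\curl z\|_2+\|W\Div z\|_2\big).
\end{multline*}
\end{lem}

\begin{proof}
Identify vectors with imaginary quaternions, and set
\[
\mathbf Dz=\sum_j e_j\partial_jz=-\Div z+\curl z .
\]
With $\ell=\log r$ we have $x\mathbf D=-(\partial_\ell+\Gamma)$, where $\Gamma=-\sum_{j<k}e_je_k(x_j\partial_k-x_k\partial_j)$ is symmetric on $L^2(S^2)$. Put $g=r^{1/2}Wz$ and $S=\Gamma-\tau\partial_\ell\phi-\frac12$. An integration by parts on $\R\times S^2$ gives
\[
\|W\mathbf Dz\|_2^2=\iint|\partial_\ell g+Sg|^2=\iint\big(|\partial_\ell g|^2+|Sg|^2+\tau\,\partial_\ell^2\phi\,|g|^2\big).
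\]
As $\partial_\ell^2\phi=\delta^2r^{-\delta}$, this bounds the first term of the lemma. For $Y=r^{-\delta/2}Wz$ we then have
\[
\|\nabla Y\|_2=\|\mathbf DY\|_2\le\|W\mathbf Dz\|_2+C\tau\|Y/r\|_2\le C\sqrt\tau\,\|W\mathbf Dz\|_2 .
\]
The other two terms follow from the product rule and Sobolev's inequality.
\end{proof}

The last lemma is where the drag enters.

\begin{lem}\label{comm}
Let $H$ be as in \eqref{H}. Let $h$ be a finite sum of real harmonic functions on $\R^3\setminus\{0\}$, each homogeneous of negative degree. If the matrices $\nabla^2H$ and $\nabla^2h$ commute in $\cC_1$, then $h$ is a multiple of $1/r$.
\end{lem}

\begin{proof}
By analyticity, the commutator vanishes off the half-line $\{x'=0,\ x_1\ge0\}$. Since $H$ is homogeneous, we may assume that $h\neq0$ is homogeneous, of degree $-l-1$.

Let $\xi=x_2+ix_3$. We decompose functions and tensor fields into Fourier modes with respect to rotations about the $x_1$-axis. Taking the Hessian preserves the mode number, and taking a commutator adds mode numbers. Write $h=\sum_{|m|\le M}h_m$ with $h_M\ne0$, and
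\[
H=\frac\alpha r+H_1+\overline{H_1},\qquad H_1=\beta\,\frac{r+x_1}{r\,\bar\xi},\qquad\beta\in\mathbb C .
\]

Suppose that $\beta\ne0$ and $M\ge1$. The mode $M+1$ of the commutator gives $[\nabla^2H_1,\nabla^2h_M]=0$. Near $e_1$ we have $h_M=\xi^Mg(x_1,|\xi|^2)$, with $g$ smooth and $g(x_1,0)=c\,x_1^{-l-1-M}$. Here $c\neq0$, because the $M$-th derivative of the Legendre polynomial $P_l$ does not vanish at $1$.

Let $n=(0,1,i)$, evaluate at $x=(1,\epsilon,0)$, and let $\epsilon\to0$. Then $\epsilon^3\nabla^2H_1\to4\beta\,\bar n\otimes\bar n$, while
\begin{align*}
\epsilon^{2-M}\nabla^2h_M&\to cM(M-1)\,n\otimes n&&\text{if }M\ge2,\\
\nabla^2h_M&\to-c(l+2)(n\otimes e_1+e_1\otimes n)&&\text{if }M=1 .
\end{align*}
Since $n\cdot\bar n=2$, neither limit commutes with $\bar n\otimes\bar n$. This is a contradiction.

Hence $\beta=0$ or $M=0$. In the latter case we take the mode $0$ of the commutator. In both cases, as $\alpha\ne0$, we find that $\nabla^2h$ commutes with $\nabla^2(1/r)$. Therefore $x$ is an eigenvector of $\nabla^2h(x)$. But $(\nabla^2h)x=-(l+2)\nabla h$, so $h$ is radial and $l=0$.
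\end{proof}

\subsubsection{Proof of Theorem \ref{rigid}}
We argue by contradiction, and take $\kappa$ and $\nu$ from Lemma \ref{measure}.

\smallskip
{\bf Part 1: transport of the vorticity.}
We denote by $\langle\cdot\rangle$ the average over $v$ with respect to $\nu$. Let $N'\ne\{0\}$ be the span of $\supp\nu$. The support is invariant, so $X_\kappa(v)\in N'$ on it. Diagonalizing the second moments of $\nu$, we obtain a basis $\psi_1,\dots,\psi_d$ of $N'$ such that $\langle\mathfrak q(v)\rangle=\sum_i\mathfrak q(\psi_i)$ for every quadratic form $\mathfrak q$. Set
\[
T(R)^2:=\big\langle\|\nabla v\|^2_{2,\Omega^R}\big\rangle=\sum_i\|\nabla\psi_i\|^2_{2,\Omega^R}.
\]
By analyticity, $T(R)>0$ for every $R\ge1$.

Let $\omega=\curl v$, $b=w+\kappa v$ and $\Dt=\partial_t+b\cdot\nabla$, where $\partial_t$ is the derivative along the flow of $X_\kappa$. The curl of \eqref{first} reads
\begin{equation}\label{transport}
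\Dt\omega=\kappa\,\omega\cdot\nabla v+\mathcal R,\qquad |\mathcal R|\le C\big(|\nabla U||\nabla v|+|\nabla\Xi||v|\big).
\end{equation}
Let $\eta=\eta(x,v)$ be Lipschitz and compactly supported in $x\in\Omega$, and $C^1$ in $v$. Since $\nu$ is invariant and $\Div b=0$,
\begin{equation}\label{virial}
\Big\langle\int(\Dt\eta)|\omega|^2\Big\rangle=-2\Big\langle\int\eta\,\omega\cdot\Dt\omega\Big\rangle .
\end{equation}
By Lemmas \ref{known}, \ref{vort} and \ref{modes}, together with (a), we have for large $R$
\begin{equation}\label{rem}
\begin{split}
\big\langle\|r\,\Dt\omega\|^2_{2,\Omega^R}\big\rangle^{1/2}&\le CR^{-\delta}\,T(R),\\
\big\langle\|r\,\mathcal R\|^2_{2,\cC_R}\big\rangle^{1/2}&\le CR^{-4/3}\,T(R).
\end{split}
\end{equation}
Identity \eqref{virial} extends to globally Lipschitz weights $\eta(x)$ that vanish for $r\le R$. Indeed, a cut-off at radius $L$ adds an error $O(T(L)^2)$, which tends to zero as $L\to\infty$.

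We use two such weights. Recall that $b\to\lambda e_1$ at infinity, uniformly on $\supp\nu$. For $\eta=x_1\zeta_R$ we have $\partial_1\eta\ge\zeta_R$ and $|\nabla\eta|\le C$. Hence
\begin{equation}\label{curlsmall}
\sum_i\|\curl\psi_i\|_{2,\Omega^{2R}}=o\big(T(R)\big)\qquad\text{as }R\to\infty .
\end{equation}
For $\eta=\min\{x_1+|x'|+R,\,0\}$ and $R$ large, we have $\Dt\eta\ge\lambda/2$ and $|\eta|\le r$ in $\cC_R$, while $\eta=0$ elsewhere. The term $\kappa\,\omega\cdot\nabla v$ can be absorbed, because $r|\nabla v|\le CR^{-\delta}$. Hence
\begin{equation}\label{curlup}
\sum_i\|\curl\psi_i\|_{2,\cC_R}\le CR^{-4/3}\,T(R).
\end{equation}

\smallskip
{\bf Part 2: exclusion of algebraic decay.}
Suppose that $R^KT(R)$ is unbounded for some $K>0$. Then there are $R_k\to\infty$ such that $R^KT(R)\le R_k^KT(R_k)$ for $1\le R\le R_k$. The fields
\[
\psi_i^k(x):=R_k^{1/2}\,\psi_i(R_kx)/T(R_k)
\]
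satisfy
\[
\|\nabla\psi_i^k\|_{2,\{r>\rho\}}+\|\psi_i^k\|_{6,\{r>\rho\}}\le C\rho^{-K}\qquad\text{for }1/R_k\le\rho\le1 .
\]
Along a subsequence they converge in $L^2_{\rm loc}(\R^3\setminus\{0\})$ to limits $\psi_i^\infty$. By \eqref{cacc} with $R=R_k/2$, at least one limit is nonzero. We fix such an index $i$.

This limit is solenoidal, and it is curl-free by \eqref{curlsmall}. Thus $\psi_i^\infty=\nabla h$, with $h$ harmonic in $\R^3\setminus\{0\}$. By the bounds above, $h$ is, up to an additive constant, a finite sum of homogeneous terms of negative degree.

Let $\chi\in\cD$ be supported in $\cC_1$. Testing \eqref{EL} with $\chi(\cdot/R_k)$, we get
\[
R_k\,(\curl\psi_i^k,\curl\chi)+\big(R_k^3\,\D(U)(R_k\,\cdot)\,\psi_i^k,\chi\big)=0 .
\]
The first term is $O(R_k^{-1/3})$ by \eqref{curlup}. By Lemma \ref{known}(ii),(iii), the matrices $R_k^3\,\D(U)(R_k\,\cdot)$ are bounded on $\supp\chi$ and converge weakly to $\nabla^2H$. Therefore $\curl\big((\nabla^2H)\nabla h\big)=0$ in $\cC_1$. The third derivatives of $H$ cancel in this expression, and what remains is
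\[
[\nabla^2H,\nabla^2h]=0\qquad\text{in }\cC_1 .
\]
Lemma \ref{comm} gives $h=c/r$. But $\psi_i^\infty$ has zero flux through the spheres centered at the origin, so $c=0$. This is a contradiction.

\smallskip
{\bf Part 3: exclusion of rapid decay.}
By Part 2, $T(R)=O(R^{-K})$ for every $K$. By local estimates for \eqref{EL}, the elements of $N'$ and their first two derivatives decay faster than every power of $r$. The same is then true of $\partial_tv$. In particular, no cut-off at infinity is needed in \eqref{virial} or in Lemma \ref{carl}.

Let $y=b\cdot x$, so that $\Dt r=y/r$. For $r\ge R$, with $R$ large,
\[
\Dt y=|b|^2+x\cdot(\kappa\,\partial_tv+b\cdot\nabla b)\ge\lambda^2/2 .
\]
Set $\theta=\tau y^2/r^2$ and $m=y(1+\theta)^{-1/2}$. Then $|m|\le r/\sqrt\tau$, and a direct computation gives
\[
W^{-2}\,\Dt(W^2m)=\frac{\Dt y+\tau y^4/r^4}{(1+\theta)^{3/2}}+\frac{2r\phi'(r)\,\theta}{(1+\theta)^{1/2}}\ge c>0,
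\]
with $c$ independent of $\tau$ and $R$. We apply \eqref{virial} with $\eta=W^2m$ and with $\zeta_R\omega$ in place of $\omega$. For $I:=\langle\|W\zeta_R\omega\|_2^2\rangle^{1/2}$ this yields
\begin{equation}\label{c1}
\sqrt\tau\,I\le C\big\langle\|rW\zeta_R\,\Dt\omega\|_2^2\big\rangle^{1/2}+C_R\,e^{\tau\phi(2R)} .
\end{equation}
Here and below, $C$ is independent of $\tau$ and $R$, and $C_R$ is independent of $\tau$.

Let $z=\zeta_Rv$. By Lemmas \ref{known}, \ref{vort} and \ref{modes},
\[
\big\|r^{1+\delta/2}(|\nabla U|+|\nabla v|)\big\|_{\infty,\Omega^R}+\big\|r^{1+\delta/2}\nabla\Xi\big\|_{3,\Omega^R}\le CR^{-\delta/2}.
\]
So \eqref{transport} gives
\[
\|rW\zeta_R\,\Dt\omega\|_2\le CR^{-\delta/2}\big(\|r^{-\delta/2}W\nabla z\|_2+\|r^{-\delta/2}Wz\|_6\big)+C_R\,e^{\tau\phi(2R)} .
\]
Both $\Div z$ and $\curl z-\zeta_R\omega$ are supported in $\overline{A_R}$. Lemma \ref{carl} and \eqref{c1} therefore give
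\[
I\le CR^{-\delta/2}I+C_R\,e^{\tau\phi(2R)} .
\]
We fix $R$ so large that the first term on the right can be absorbed. A second use of Lemma \ref{carl} shows that
\[
\big\langle\|r^{-1-\delta/2}e^{\tau(\phi(r)-\phi(2R))}z\|_2^2\big\rangle
\]
is bounded as $\tau\to\infty$. Since $\phi$ is strictly increasing, $T(2R)=0$. This contradicts Part 1, and Theorem \ref{rigid} is proved. \qed

\subsection{Uniqueness and Global Stability beyond the Threshold}\label{smain}

\subsubsection{Statement of the results}
Our main theorem says that $\cE$ is contained in the \emph{interior} of $\cG$.

\begin{theo}\label{main}
Let $\lambda_0\in\cE$. Then there are $\varepsilon,C>0$ such that the following holds whenever $|\lambda-\lambda_0|<\varepsilon$.
\begin{itemize}
\item[(i)] Problem \eqref{steady} has exactly one solution $w_\lambda$.
\item[(ii)] Every Leray--Hopf solution of \eqref{pert} with $w=w_\lambda$ satisfies
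\begin{equation}\label{bound}
\begin{split}
\sup_{t\ge0}\|v(t)\|_2^2&\le(1+C|\lambda-\lambda_0|)\,\|v(0)\|_2^2,\\
\int_0^\infty\|\nabla v\|_2^2&\le C\,\|v(0)\|_2^2,
\end{split}
\end{equation}
and $\|v(t)\|_2\to0$ as $t\to\infty$.
\end{itemize}
\end{theo}

\begin{cor}\label{gap}
For every body, $0<\lambda_E<\lambda_G$. More precisely, there is $\varepsilon>0$ such that, for all $\lambda\in(\lambda_E,\lambda_E+\varepsilon)$, the steady flow is unique and globally stable although $\mu(w_\lambda)>1$.
\end{cor}

\begin{rem}
There is no restriction on the size of $v(0)\in L^2_\sigma$, and \eqref{bound} uses \eqref{energy} only for $s=0$. On the other hand, $\varepsilon$ comes from a compactness argument. We give no lower bound for it, and we do not determine $\lambda_G$.
\end{rem}

\begin{rem}
The equilibria of a spring-mounted body that cannot rotate correspond one-to-one to the solutions of \eqref{steady}. Theorems \ref{finite} and \ref{main} thus show that the variational uniqueness threshold of \cite{BGG} for that system is finite, and is never a point of steady bifurcation.
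\end{rem}

\subsubsection{Two further lemmas}
Let $w_0=\lambda_0e_1+U_0$ be a steady flow with $\mu(w_0)\le1$, and let $N$ and $\Pi$ be associated with $w_0$. We first continue $w_0$ in $\lambda$. As in \cite{BGG}, we write the linearization as an Oseen isomorphism plus a compact operator, in homogeneous spaces.

\begin{lem}\label{branch}
For $\lambda$ near $\lambda_0$ there are steady flows $w_\lambda=\lambda e_1+U_\lambda$ such that $w_{\lambda_0}=w_0$ and $\lambda\mapsto U_\lambda\in L^3$ is real-analytic.
\end{lem}

\begin{proof}
Let $Y$ be the Banach space of pairs $(v,\nabla q)$ such that $\Div v=0$, $v|_{\partial\Omega}=0$ and
\[
v\in L^3,\qquad\nabla v\in L^{12/7},\qquad\partial_1v,\ \nabla^2v,\ \nabla q\in L^{6/5}.
\]
By Sobolev's inequality, such a $v$ belongs to $V$. The Oseen operator $-\Delta v+\lambda_0\partial_1v+\nabla q$ is an isomorphism of $Y$ onto $L^{6/5}$ \cite[Theorem VII.7.1]{Ga}. The map $v\mapsto U_0\cdot\nabla v+v\cdot\nabla U_0$ is compact between these spaces, by Rellich's theorem and because $U_0\in L^3$ and $\nabla U_0\in L^2$. The sum of the two operators is thus Fredholm of index $0$.

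By (c), an element of its kernel has $Q_{w_0}(v)=0$. It is therefore a constant neutral motion with $\kappa=0$, and it vanishes by Theorem \ref{rigid}. So the sum is invertible.

Now substitute $U=U_0+v-(\lambda-\lambda_0)a$ in \eqref{steady}, with $a$ as in \eqref{drag}. Since $\|v\cdot\nabla v\|_{6/5}\le\|v\|_3\|\nabla v\|_2$, we obtain a continuous polynomial map $\R\times Y\to L^{6/5}$. The analytic implicit function theorem concludes the proof.
\end{proof}

We write $Q_\lambda=Q_{w_\lambda}$ and $Q_0=Q_{w_0}$. An integration by parts gives
\begin{equation}\label{close}
|Q_\lambda(v)-Q_0(v)|=|(v\cdot\nabla v,U_\lambda-U_0)|\le C|\lambda-\lambda_0|\,\|\nabla v\|_2^2 .
\end{equation}
The next lemma shows that, along solutions, the degenerate form $Q_0$ controls the full Dirichlet integral.

\begin{lem}\label{obs}
There are $\varepsilon,C>0$ such that, if $|\lambda-\lambda_0|<\varepsilon$, every weak solution on $(0,3)$ of \eqref{pert} with $w=w_\lambda$ satisfies
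\[
\int_1^2\|\nabla v\|_2^2\le C\int_0^3Q_0(v).
\]
\end{lem}

\begin{proof}
Suppose not. By \eqref{coer}, there are $\lambda_k\to\lambda_0$ and corresponding solutions $v_k$ such that
\[
M_k^2:=\int_1^2\|\nabla v_k\|_2^2>k\int_0^3\|\nabla(v_k-\Pi v_k)\|_2^2 .
\]
Lemma \ref{large} gives $M_k^2\le C+CM_k^2/k$. Hence $M_k\to M\in[0,\infty)$ along a subsequence.

Put $u_k=v_k/M_k$. Then $u_k-\Pi u_k\to0$ in $L^2(1,2;V)$. By \eqref{weak},
\[
\Big|\frac d{dt}(u_k,\chi_i)\Big|\le C\|\nabla u_k\|_2+CM_k\|\nabla u_k\|_2^2 ,
\]
so that $\Pi u_k$ is bounded in $W^{1,1}(1,2;N)$. Along a further subsequence, $u_k$ therefore converges strongly in $L^2(1,2;V)$ to some $u$ of norm one, with values in $N$. The limit satisfies
\[
\frac d{dt}(u,\chi)=L_{w_0}(u,\chi)+M\,B(u,\chi)\qquad\text{for all }\chi\in\cD .
\]
If $M=0$, then $u$ is a nontrivial neutral motion with $\kappa=0$. If $M>0$, then $Mu$ is one with $\kappa=1$. Both cases contradict Theorem \ref{rigid}.
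\end{proof}

\subsubsection{Proofs of Theorem \ref{main} and Corollary \ref{gap}}
Let $\gamma:=|\lambda-\lambda_0|$ be small. The constants below do not depend on $\lambda$.

\smallskip
{\bf Part 1: uniqueness.}
Let $w'$ be any steady flow at speed $\lambda$. Then $v=w'-w_\lambda$ is a time-independent weak solution of \eqref{pert}, and $Q_\lambda(v)=0$ by \eqref{diff}. Lemma \ref{obs} and \eqref{close} give
\[
\|\nabla v\|_2^2\le CQ_0(v)\le C\gamma\|\nabla v\|_2^2 .
\]
Hence $v=0$.

\smallskip
{\bf Part 2: uniform bounds.}
Let $v$ be a Leray--Hopf solution, and let $S(t)=\sup_{[0,t]}\|v\|_2^2$. Lemma \ref{obs} applies to the intervals $[j,j+1]$ with $j$ an integer and $1\le j\le t-2$. These cover $[0,t]$ except for a set of measure at most $3$. On that set we use the bound $\|\nabla v\|_2^2\le C(Q_0(v)+\|v\|_2^2)$, which follows from \eqref{coer}. Thus
\begin{equation}\label{sum}
\int_0^t\|\nabla v\|_2^2\le C\int_0^tQ_0(v)+CS(t).
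\end{equation}
Combining \eqref{energy}, \eqref{close} and \eqref{sum}, we obtain
\[
\|v(t)\|_2^2+(2-C\gamma)\int_0^tQ_0(v)\le\|v(0)\|_2^2+C\gamma S(t).
\]
Since $Q_0\ge0$, it follows that $(1-C\gamma)S(t)\le\|v(0)\|_2^2$, and then that $\int_0^\infty Q_0(v)\le C\|v(0)\|_2^2$. Together with \eqref{sum}, this proves \eqref{bound}.

\smallskip
{\bf Part 3: decay of the energy.}
We adapt the duality argument of Masuda \cite{Ma2}. Let $\mathcal O(t)$ be the Oseen semigroup on $L^2_\sigma$. It is analytic and contractive, and tends strongly to zero as $t\to\infty$ \cite{KS}. For $f\in L^2_\sigma$ with $\|f\|_2=1$, put $g(t)=\mathcal O(t)^*f$. Then
\[
\int_0^\infty\|\nabla g\|_2^2\le\tfrac12,\qquad \sup_{t\ge1}\|\nabla g(t)\|_2\le C.
\]
Let $J(s)=\int_s^\infty\|\nabla v\|_2^2$. We test \eqref{pert} on $(s,t)$ with $g(t+1-\cdot)$. We then use $U_\lambda\in L^3$, the inequality $\|v\|_4^2\le C\|v\|_2^{1/2}\|\nabla v\|_2^{3/2}$, and H\"older's inequality in time. Taking the supremum over $f$ gives
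\[
\|\mathcal O(1)v(t)\|_2\le\|\mathcal O(t+1-s)v(s)\|_2+CJ(s)^{1/2}+C\|v(0)\|_2^{1/2}J(s)^{3/4}.
\]
Letting first $t\to\infty$ and then $s\to\infty$, we see that $\|\mathcal O(1)v(t)\|_2\to0$.

For $v\in V$, the equation for $g$ also gives
\[
(v-\mathcal O(1)v,f)=\int_0^1\big[(\nabla v,\nabla g)+\lambda(\partial_1v,g)\big]\le C\|\nabla v\|_2 .
\]
By \eqref{bound}, there are therefore times $s_k\to\infty$, admissible in \eqref{energy}, with $\|v(s_k)\|_2\to0$. For $t\ge s_k$, \eqref{energy} yields $\|v(t)\|_2^2\le\|v(s_k)\|_2^2+CJ(s_k)$. Hence $\|v(t)\|_2\to0$, and Theorem \ref{main} is proved. \qed

\begin{proof}[Proof of Corollary \ref{gap}]
By Theorem \ref{finite}, $(0,\lambda_E]\subset\cE$. Theorem \ref{main} then gives $\lambda_G>\lambda_E$.

Near $\lambda_E$, the forms $-(\D(w_\lambda)\cdot,\cdot)$ define an analytic family of compact self-adjoint operators on $V$, by Lemma \ref{branch}. By the definition of $\lambda_E$, the largest eigenvalue $\mu(w_\lambda)$ exceeds $1$ along a sequence decreasing to $\lambda_E$. In particular $\mu(w_{\lambda_E})=1$. By Rellich's perturbation theorem, the eigenvalues near $1$ form finitely many analytic branches. One of them exceeds $1$ along a subsequence, and hence on a whole interval $(\lambda_E,\lambda_E+\varepsilon)$.
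\end{proof}

\end{document}
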